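# The center of the Muller–Roger–Yang skein algebra via intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karuo, Moon and Wong determined the center of the Muller–Roger–Yang skein algebra at a root of unity of odd order. We give a short proof that uses only the multicurve basis and textbook facts about curves on surfaces. It treats closed, punctured and bordered surfaces at once.

## 1. Introduction

Let $\Sigma$ be a compact oriented surface with a finite set $V$ of marked points. Interior marked points are called *punctures*. Let $R=\mathbb C[v^{\pm1}]$, with one variable for each puncture. Fix a root of unity $q$ of odd order $n\ge3$ and a square root $q^{1/2}$. Let $S$ be the Muller–Roger–Yang skein algebra of $(\Sigma,V)$ over $R$ [BKL, Mu, RY]. Disjoint unions give tensor products, so we assume that $\Sigma$ is connected.

Define $T_n$ by $T_n(x+x^{-1})=x^n+x^{-n}$. For a boundary circle $D$, let $\beta_D$ be the product of the boundary arcs joining consecutive marked points of $D$. If $D$ has no marked point, let $\beta_D$ be the loop parallel to $D$.

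**Theorem.** *Suppose that $\Sigma$ is not a disc or a sphere with $|V|=2$. Then the center of $S$ is the $R$-subalgebra $Z_0$ generated by:*

1. *$F(c)=T_n(c)$, for simple loops $c$;*
2. *$F(c)=(vw)^{-1/2}\,T_n\big((vw)^{1/2}c\big)$, for simple arcs $c$ joining distinct punctures $v,w$;*
3. *$F(c)=c^n$, for simple arcs $c$ with at least one end on $\partial\Sigma$;*
4. *the elements $\beta_D$.*

This is the main theorem of [KMW]. The four excluded surfaces are not listed there, but they must be excluded: their algebras are commutative and larger than $Z_0$ (see the final remark).

### Previous proofs

For the skein algebra of loops, Bonahon and Wong [BW] showed that $T_n(c)$ is central, and Lê [Le] gave an elementary proof. Frohman, Kania-Bartoszyńska and Lê [FKL] computed the center of that algebra, with separate arguments for punctured and closed surfaces. Korinman [Ko] computed the center of the reduced stated skein algebra.

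I know two proofs of the theorem above. Both require a triangulation.

* Karuo, Moon and Wong [KMW] extend edge coordinates to arcs ending at punctures and find the leading term of the square of a central element. They then invoke Korinman's theorem, through a comparison with stated skein algebras, and the Chebyshev–Frobenius homomorphism of [BL].
* Huang and Wang [HW, Theorem 6.3] use leading terms of the quantum trace and a Frobenius map built from a generalized quantum cluster structure. They also cover $q$ of order twice an odd number, which is not treated here.

### What is new

The contribution is the proof that $Z_0$ is the whole center. It uses no triangulation, coordinates, quantum torus, stated skein algebra, Frobenius homomorphism or earlier computation of a center. It also covers surfaces with no marked points, and so reproves the odd-order case of the center theorem of [FKL].

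Given a central element $z$, let $M(\gamma)$ be the largest intersection number of a test curve $\gamma$ with a multicurve occurring in $z$. After a normalization at the boundary, the argument has three steps.

1. The top term of a commutator carries a factor $q^k-q^{-k}$, where $k$ is an intersection number. This forces $n\mid M(\gamma)$ for all $\gamma$ (Proposition 2).
2. For a suitable $\gamma$, one multicurve $\alpha$ still attains the maximum when many copies of $\gamma$ are perturbed by any fixed curve $\delta$. Subtracting shows that $n$ divides the intersection number of $\alpha$ with $\delta$ (Proposition 4).
3. Such an $\alpha$ is the top term of an element of $Z_0$ (Lemmas 5 and 6).

Several ingredients are borrowed. The function $M$ appears in Marché and Simon's work on Newton polytopes [MS]. The extreme smoothings in Section 4 are those studied by Luo [Lu] for loops and by Muller [Mu] for arcs. Lemma 3 is a version of D. Thurston's smoothing lemma [Th]. The doubling in Section 5 comes from the square trick of [KMW]. Everything we need from these sources is proved below.

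## 2. Conventions and quoted facts

The algebra $S$ is spanned by framed tangles in $\Sigma\times(-1,1)$ with ends over $V$. The product $xy$ stacks $x$ above $y$. In the relations, left and right in (A) and (D) refer to a traveller arriving along the upper strand.

* **(A)** A crossing equals $q\,(\text{turn left})+q^{-1}(\text{turn right})$.
* **(B), (C)** A trivial loop equals $-q^2-q^{-2}$. A small loop around a puncture equals $q+q^{-1}$.
* **(D)** Two ends of consecutive heights at a puncture $v$ can be joined: $v$ times the diagram equals $q^{1/2}(\text{swerve left of }v)+q^{-1/2}(\text{swerve right of }v)$.
* **(E)** For two ends of consecutive heights at a boundary point, as seen from that point, $(\text{right end higher})=q\,(\text{left end higher})$.
* **(F)** A small trivial arc at a boundary point equals $0$.

The mirror convention replaces $q^{1/2}$ by $q^{-1/2}$ and does not affect the theorem.

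A *curve* is a simple loop, or a simple arc with ends in $V$ that are not both at the same puncture. It is *essential* unless it is a loop bounding a disc with at most one puncture, or an arc bounding an unpunctured monogon. A *crossingless diagram* is a union of curves that are disjoint except at boundary marked points. It is a *multicurve* if all its curves are essential.

Multicurves are taken up to isotopy. By (E), the choice of heights changes a multicurve only by a power of $q$. We quote one result from skein theory.

**Basis theorem** [BKL, Theorem 3.6 and Proposition 6.2]. *The multicurves form an $R$-basis of $S$.*

Write $\operatorname{supp}z$ for the set of multicurves occurring in $z$. For each boundary marked point $p$, the number $\deg_p$ of ends at $p$ is a grading of $S$.

A *boundary edge* is an open interval of $\partial\Sigma$ between consecutive marked points. A *probe* is a compact 1-manifold properly embedded in $\Sigma\setminus V$, with ends on boundary edges, and with no trivial component. Here *trivial* means a loop bounding a disc with at most one puncture, or an arc cutting off a disc disjoint from $V$. For a multicurve $\alpha$ and a probe $\gamma$, let $i(\alpha,\gamma)$ be the minimum of $|\alpha\cap\gamma|$ under isotopy of $\alpha$.

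Given two transverse systems of curves, a *segment* of one is a subpath between consecutive intersections with the other. It *returns* if it is homotopic in $\Sigma\setminus V$, with endpoints fixed, to a path in the other. We use the following standard facts; see [FM, Chapters 1 and 3] and [FLP, Exposé 3].

* **(T1) Bigon criterion.** For a crossingless diagram $\mu$ and a properly embedded compact 1-manifold $\gamma\subset\Sigma\setminus V$, the following are equivalent: they intersect minimally; they form no bigon; no segment of $\mu$ returns; no segment of $\gamma$ returns. We then call them *taut*. In particular, $i$ is additive over components, and in taut position the inessential curves of $\mu$ miss $\gamma$.
* **(T2) Uniqueness of taut position.** If two isotopic multicurves meet a connected probe $g$ and are taut with it, then they are related by an isotopy preserving $g$.
* **(T3) Twists have infinite orbits.** If the probe $g$ is a loop and $i(\alpha,g)>0$, then no nonzero power of the Dehn twist along $g$ fixes $\alpha$.
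* **(T4) Roots.** The group $\pi_1(\Sigma\setminus V)$ is torsion-free. If the subgroup generated by an essential simple loop contains $w^2$, then it contains $w$.

## 3. The generators are central

**Proposition 1.** *The algebra $Z_0$ is central in $S$.*

This is known [BW, Le, BL, Ka, KMW]. We include a uniform proof. Case 2 follows Lê's annulus argument, and Case 4 follows [KMW].

*Proof.* The element $\beta_D$ can be drawn without crossing a given diagram. At each marked point of $D$ it has one end to the left and one to the right of all other ends. The factors from (E) cancel, so $\beta_D$ is central.

For $F(c)$, adjoin the square roots $v^{1/2}$ and rescale each tangle by $v^{1/2}$ for each end at $v$. This removes $v$ from (D). Up to a unit, $F(c)$ becomes $P(c)$, where $P=T_n$ if $c$ misses $\partial\Sigma$ and $P(x)=x^n$ otherwise.

Let $U$ be a thin neighborhood of $c$. Isotope a given tangle so that its part over $U$ consists of short horizontal strands at distinct heights. Each strand either crosses $c$ once or runs to an endpoint of $c$. It suffices to lower $P(c)$ past one such strand $y$.

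Work in a slab over $U$ containing only $y$. Let $a$ and $b$ be the commuting operators that add a copy of $c$ above and below. We must show that $P(a)y=P(b)y$. Put $s=q$ if $y$ crosses $c$, and $s=q^{1/2}$ if $y$ ends at a puncture. In both cases $s^{2n}=1$.

*Case 1: $y$ ends on $\partial\Sigma$.* By (E), $ay=q^jby$ for an integer $j$. Hence $a^ny=b^ny$.

*Case 2: $c$ is a loop, or $c$ joins two punctures and $y$ ends at one of them.* Let $h$ be the Dehn twist of the annulus $U$, respectively the half twist of the disc $U$ exchanging the punctures. It commutes with $a$ and $b$. For the appropriate direction of $h$, relation (A) or (D) reads
$$ay=(sh+s^{-1}h^{-1})y,\qquad by=(s^{-1}h+sh^{-1})y.$$
Since $s^n=s^{-n}$, we get $T_n(a)y=s^n(h^n+h^{-n})y=T_n(b)y$.

*Case 3: $c$ has both ends on $\partial\Sigma$ and $y$ crosses it, or $c$ joins $\partial\Sigma$ to a puncture at which $y$ ends.* Relation (A) or (D) reads
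$$ay=sy_++s^{-1}y_-,\qquad by=s^{-1}y_++sy_-.$$
The diagrams $y_\pm$ do not cross $c$. At each boundary end of $c$, the diagram $y_+$ has an end just to the left of $c$, and $y_-$ has one just to the right. So (E) gives $ay_\pm=s^{\pm2}by_\pm$. (If the two ends of $c$ coincide, the two additional height exchanges cancel.) Therefore
$$a^ny=b^{n-1}\big(s^{2n-1}y_++s^{1-2n}y_-\big)=b^ny.$$

*Case 4: $c$ ends at a puncture $v$ and $y$ crosses $c$.* By (D), $y$ is a linear combination of two tangles. One is the strand passing on the other side of $v$, which misses $c$. The other is a pair of strands ending at $v$, to which Case 2 or 3 applies twice. ∎

## 4. The top term of a commutator

**Proposition 2.** *Let $z\neq0$ be central. Suppose that $n\mid\deg_p\alpha$ for all $\alpha\in\operatorname{supp}z$ and all boundary marked points $p$. Then, for every probe $\gamma$, the number*
$$M(\gamma)=\max_{\alpha\in\operatorname{supp}z}i(\alpha,\gamma)$$
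*is divisible by $n$.*

*Proof.* Let $g_1,\dots,g_r$ be the components of $\gamma$. Define the *weight* of a multicurve by
$$d(\alpha)=\big(i(\alpha,g_1),\dots,i(\alpha,g_r)\big).$$
Order weights first by the sum of their entries and then lexicographically. This order is translation invariant and refines the entrywise order.

Let $d=(k_1,\dots,k_r)$ be the largest weight in $z$, and let $z_0$ be the part of $z$ of weight $d$. Then $M(\gamma)=\sum k_j$. Fix $g=g_j$ with $k=k_j>0$. Since $n$ is odd, it suffices to prove that $q^{2k}=1$.

Draw every $\alpha\in\operatorname{supp}z$ taut with $\gamma$. Note that removing inessential curves by (B), (C) and (F) never increases intersection numbers.

*Suppose that $g$ is a loop.* Resolve the crossings of $g\alpha$ or $\alpha g$ in a thin annulus around $g$. Every smoothing has weight at most $d(\alpha)$ entrywise. So only $z_0$ contributes to weight $d$.

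Let $d(\alpha)=d$. If two consecutive crossings are smoothed in opposite ways, a strand turns back in the annulus, and the weight drops. Two smoothings remain, all left and all right. They are $t\alpha$ and $t^{-1}\alpha$, where $t$ cuts $\alpha$ along $g$ and reconnects its $k$ strands with a cyclic shift by one.

The segments of $t^{\pm1}\alpha$ are those of $\alpha$, with their ends slid along $g$, so none returns. By (T1), $t^{\pm1}\alpha$ are multicurves of weight $d$. By (T2), $t$ is a well-defined permutation of the multicurves of weight $d$. Its $k$-th power is a Dehn twist along $g$.

The weight $d$ part of the equation $gz-zg=0$ is
$$(q^k-q^{-k})(t-t^{-1})z_0=0.$$
If $t^2z_0=z_0$, then $t^2$ permutes the finite set $\operatorname{supp}z_0$. A nonzero power of the Dehn twist then fixes its elements, contrary to (T3). Hence $q^{2k}=1$.

*Suppose that $g$ is an arc.* Slide both ends of $g$ along $\partial\Sigma$, following the boundary orientation, until they reach marked points. This gives a simple arc $e\in S$. Draw it as the middle part of $g$ together with two *tails*, which run closer to $\partial\Sigma$ than any $\alpha\in\operatorname{supp}z$. The tails leave $g$ on opposite sides. Let $u$ record the crossings of $e$ with $g_1,\dots,g_r$, counting the middle part as one crossing with $g$.

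Resolve $e\alpha$ or $\alpha e$ in a thin rectangle around the middle part of $g$. Every smoothing has weight at most $d(\alpha)+u$ entrywise. So only $z_0$ contributes to weight $d+u$.

Let $d(\alpha)=d$. The rectangle has $k+1$ strand ends on each side of $g$. In exactly one smoothing, the all-left one, no strand turns back. Call it $t\alpha$. The other smoothings have smaller weight.

The segments of $t\alpha$ are those of $\alpha$ and pieces of the tails. A tail segment runs along a boundary edge between consecutive ends of $\gamma$. It cannot return, because $\gamma$ has no trivial arc. So $t\alpha$ is a multicurve of weight $d+u$. Moreover, $t$ is injective by (T2): we recover $\alpha$ by cutting $t\alpha$ along $g$, erasing the tails and regluing.

Moving an end of $e$ at $p$ from below $\alpha$ to above it costs $q^{\pm\deg_p\alpha}=1$. The weight $d+u$ part of $ez-ze=0$ is therefore
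$$(q^k-q^{-k})\,tz_0=0.$$
Since $tz_0\ne0$, again $q^{2k}=1$. ∎

## 5. From the maximum to a single multicurve

In this section, $\Sigma$ is not a sphere with two or three punctures.

If an arc $c$ has an end at a puncture, let $\hat c$ be the curve that closely encloses it. This is a loop if both ends of $c$ are punctures, and an arc based at the boundary end of $c$ otherwise. For any other curve, let $\hat c$ be two parallel copies of $c$.

Doubling every curve of a multicurve $\alpha$ in this way gives a multicurve $\hat\alpha$ with no ends at punctures. For every boundary marked point $p$ and every probe $\gamma$,
$$\deg_p\hat\alpha=2\deg_p\alpha,\qquad i(\hat\alpha,\gamma)=2\,i(\alpha,\gamma).\tag{1}$$
To see the second equality, draw $\alpha$ taut with $\gamma$ and suppose that $\hat\alpha$ forms a bigon with $\gamma$. Its side on $\hat\alpha$ either runs beside a segment of $\alpha$ or turns around a puncture. In the first case that segment returns. In the second case $\gamma$ contains a loop around the puncture. Both are impossible.

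Let $\mu$ be a multicurve with no ends at punctures. Let $\delta$ be a compact 1-manifold generically *immersed* in $\Sigma\setminus V$, with ends on boundary edges. Call $\delta$ *$\mu$-taut* if none of its segments returns to $\mu$. In the universal cover of the punctured surface, call the lifts of the curves of $\mu$ *lines*. A segment returns exactly when its lift has both ends on the same line.

**Lemma 3.** *The self-crossings of a $\mu$-taut $\delta$ can all be smoothed so that the result is $\mu$-taut.*

*Proof.* Treat one crossing $x$ at a time. The four half-strands at $x$ can be paired in three ways: the crossing and its two smoothings. It suffices to show that if two pairings produce a returning segment, then so does the third.

Follow each half-strand until it first reaches $\mu$, $\partial\Sigma$ or $x$. Lift these paths, starting from one lift of $x$.

Suppose that none comes back to $x$. Two pairs from different pairings share a half-strand. If both pairs return, then three half-strands end on the same line, and the third pairing joins two of them.

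Otherwise two half-strands form a loop $w$ based at $x$. A segment passes through $x$ only if the other two end on lines $\ell$ and $\ell'$. The three pairings then give segments from $\ell$ to $\ell'$, to $w\ell'$ and to $w^{-1}\ell'$. If two of these return, then $w^2\ell'=\ell'$. By (T4), $w\ell'=\ell'$, so all three return. ∎

**Proposition 4.** *Let $A$ be a finite nonempty set of multicurves. Suppose that $M(\gamma)=\max_{\alpha\in A}i(\alpha,\gamma)$ is divisible by $n$ for every probe $\gamma$. Then there is an $\alpha\in A$ such that $n$ divides $|\delta\cap\hat\alpha|$ for every $\hat\alpha$-taut $\delta$.*

*Proof.* Let $A_\gamma\subseteq A$ be the set on which the maximum $M(\gamma)$ is attained. Choose $\gamma$ so that $A_\gamma$ has as few elements as possible. Take any $\alpha\in A_\gamma$, and draw $\hat\alpha$ taut with $\gamma$.

Let $\delta$ be $\hat\alpha$-taut. Apply Lemma 3 to the union of $\delta$ and $N$ close parallel copies of $\gamma$. The trivial components of the result miss $\hat\alpha$, by (T1) and because $\hat\alpha$ has no ends at punctures. Deleting them leaves a probe $\gamma_N$. By (T1) and (1),
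$$2\,i(\alpha,\gamma_N)=2N\,M(\gamma)+|\delta\cap\hat\alpha|.\tag{2}$$

For each $\alpha'\in A$, fix a representative that is taut with $\gamma$ and transverse to $\delta$. Counting its intersections with $\gamma_N$ gives
$$i(\alpha',\gamma_N)\le N\,i(\alpha',\gamma)+C,$$
where $C$ is independent of $N$ and $\alpha'$. Take $N>C$. If $\alpha'\notin A_\gamma$, then
$$i(\alpha',\gamma_N)<N\,M(\gamma)\le i(\alpha,\gamma_N).$$
Thus $A_{\gamma_N}\subseteq A_\gamma$, and the two sets are equal by the choice of $\gamma$. In particular, $i(\alpha,\gamma_N)=M(\gamma_N)$. Now (2) gives
$$|\delta\cap\hat\alpha|=2M(\gamma_N)-2N\,M(\gamma)\equiv0\pmod n.\qquad∎$$

**Lemma 5.** *Let $\mu$ be a multicurve with no ends at punctures. Suppose that $n$ divides every $\deg_p\mu$, and divides $|\delta\cap\mu|$ for every $\mu$-taut $\delta$. Then every curve of $\mu$ has multiplicity divisible by $n$, except possibly loops parallel to unmarked boundary circles.*

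*Proof.* Let $c$ have multiplicity $m$ in $\mu$.

*Suppose that $c$ is an arc* from $p$ to $p'$, possibly with $p=p'$. Its $m$ copies form a band. Let $\delta_1$ and $\delta_2$ run along the two sides of the band. Just before reaching $p$ or $p'$, each turns away from the band and follows a small circle around that point to $\partial\Sigma$.

Lift the band, and let $\tilde p,\tilde p'$ be its ends. The adjacent lift of $\delta_j$ crosses only lines outside the lifted band that end at $\tilde p$ or $\tilde p'$, at most once for each such end. None of these lines has both ends in $\{\tilde p,\tilde p'\}$, since it would be inessential or a further copy of $c$. So each $\delta_j$ is $\mu$-taut. Since
$$|\delta_1\cap\mu|+|\delta_2\cap\mu|=\deg_p\mu+\deg_{p'}\mu-2m,$$
we get $n\mid m$.

*Suppose that $c$ is a loop*, not parallel to an unmarked boundary circle. It suffices to find a probe $\delta$ with $i(c,\delta)\in\{1,2\}$ that misses the loops of $\mu$ not parallel to $c$. Indeed, the arc case then gives $0\equiv i(\mu,\delta)\equiv m\,i(c,\delta)\pmod n$.

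Cut $\Sigma$ along one copy of each loop of $\mu$. If both sides of $c$ lie in the same piece, take a loop crossing $c$ once.

Otherwise, mark two points on $c$ and consider each of the two adjacent pieces. If the piece contains a boundary edge, join both points to that edge by disjoint arcs. If it does not, join the points to each other by a simple arc in the piece that does not return. Such an arc exists because the piece is then not a disc, a once-punctured disc or an annulus. The union of these arcs is the required $\delta$, by (T1). ∎

## 6. Proof of the theorem

Let $c$ join punctures $v$ and $w$. Applying (D) at both ends of $vw\,c^2$ gives $\hat c$, a trivial loop and the two loops around $v$ and $w$, with coefficients $1,1,q,q^{-1}$. If instead $c$ joins $\partial\Sigma$ to $v$, then (D) turns $v\,c^2$ into $\hat c$ and a trivial arc. Hence, respectively,
$$vw\,c^2=\hat c+2,\qquad v\,c^2=q^{\pm1/2}\,\hat c.\tag{3}$$

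If $\Sigma$ is a disc or a sphere with $|V|\le1$, then $S=R$. If $\Sigma$ is a sphere with three punctures, the only nonempty multicurves are three arcs. For each of them, (3) gives $vw\,c^2=x^2$ with $x=q^{1/2}+q^{-1/2}\neq0$. So $F(c)=x^{-1}T_n(x)\,c=\pm2x^{-1}c$, and $S=Z_0$. The theorem holds in these cases, and we set them aside.

Call the factors of the elements $\beta_D$ *boundary curves*. On the remaining surfaces, boundary curves are essential and distinct boundary arcs are not isotopic. Also, no boundary curve is the double $\hat c$ of an arc ending at a puncture. This is where the discs with $|V|=2$ are excluded.

Call a multicurve $\alpha$ *good* if $\hat\alpha$ satisfies two conditions:

* every curve other than a boundary curve has multiplicity divisible by $n$;
* on each boundary circle, the multiplicities of the boundary arcs are all congruent modulo $n$.

**Lemma 6.** *If $\alpha$ is good, then some element of $Z_0$ equals $\alpha$ plus a linear combination of multicurves with fewer curves.*

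*Proof.* The boundary curves of $\alpha$ along a circle $D$ form, up to a unit, a power of $\beta_D$ times $n$-th powers of boundary arcs.

Group the other curves of $\alpha$ by the isotopy class they contribute to $\hat\alpha$. Each side of a curve encloses at most one arc of which it is the double. So every group has one of the following forms.

| Group | Condition from goodness | Element of $Z_0$ |
|---|---|---|
| $c^m$, where $c$ has no end at a puncture | $m=kn$ | $F(c)^k$ |
| $c\,\hat c^{\,m}$, where $c$ ends at a puncture | $2m+1=kn$ | $F(c)^k$ |
| $c\,c'\,\hat c^{\,m}$, where $\hat c=\hat c'$ (only on the four-punctured sphere) | $2m+2=kn$ | $F(c)^{k-1}F(c')$ |

The polynomial $T_n$ is monic and odd. So, by (3), the last column equals a unit times the group, plus multiples of proper sub-multicurves of the group. Multiply these elements and the boundary factors together, and divide by the resulting unit. ∎

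By Proposition 1, it remains to show that every central element $z$ lies in $Z_0$. Use Lemma 6 to remove the good multicurves from $\operatorname{supp}z$, starting with those that have the most curves. We may thus assume that $\operatorname{supp}z$ contains no good multicurve, and we must show that $z=0$.

Suppose that $z\ne0$. Homogeneous parts of a central element are central, so we may assume that $z$ is homogeneous for every $\deg_p$. Let $\beta$ be a boundary arc from $p$ to $p'$. Multiplication by $\beta$ just adds a curve to each multicurve, up to a unit, so $z\beta\neq0$. By (E),
$$\beta z=q^{\pm(\deg_pz-\deg_{p'}z)}\,z\beta.$$
Hence $\deg_pz$ is constant modulo $n$ on each boundary circle $D$.

Multiplication by $\beta_D$ raises these degrees by $2$. It preserves centrality and does not change whether a multicurve is good. Since $n$ is odd, we may therefore assume that $n\mid\deg_pz$ for all $p$.

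By Proposition 2, the set $\operatorname{supp}z$ satisfies the hypothesis of Proposition 4. Let $\alpha\in\operatorname{supp}z$ be the multicurve which that proposition provides. Lemma 5, applied to $\hat\alpha$, shows that $\alpha$ is good. This contradiction proves the theorem. ∎

**Remark (the excluded surfaces).** Let $\Sigma$ be a disc or a sphere with $|V|=2$. Then $S$ is generated by the arc $c$ joining the two marked points, so it is commutative. However, $c\notin Z_0$.

For the three discs, $S$ is the polynomial ring $R[c]$ and $Z_0=R[c^2,F(c)]$. Its nonzero odd polynomials have degree at least $n$. The two punctured discs are also excluded in [HW].

For the sphere, (3) gives $vw\,c^2=(\xi+\xi^{-1})^2$ with $\xi=\sqrt{-1}\,q$. Since $\xi+\xi^{-1}\neq0$ and $\xi^n+\xi^{-n}=0$, we get $F(c)=0$ and $Z_0=R$.
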